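\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Hardy operators and Sobolev norms: a short proof]{A short proof of the equivalence of Sobolev norms for generalized Hardy operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frank, Merz and Siedentop compared the homogeneous Sobolev norms generated by the fractional Laplacian with a Hardy potential to the usual ones. We give a short proof of their theorem for the whole range of parameters, including the critical coupling constant. It uses a ground state substitution, the resolvent identity and scaling, and needs no heat kernel bounds. The inequalities are obtained directly on the operator domains.
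\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection*{Introduction}

Hardy's inequality says that a power of $|p|=\sqrt{-\Delta}$ controls the potential with the same homogeneity. In the sharp form due to Herbst \cite[Theorem 2.5]{He} it reads, for $0<\alpha<d$,
\begin{equation}\label{eq:hardy}
\norm{|p|^{\alpha/2}f}^2\geq \mathcal H_{d,\alpha}\,\norm{|x|^{-\alpha/2}f}^2\,,
\qquad
\mathcal H_{d,\alpha}=\frac{2^\alpha\,\Gamma((d+\alpha)/4)^2}{\Gamma((d-\alpha)/4)^2}\,,
\end{equation}
where $f\in H^{\alpha/2}(\R^d)$ and $\norm{\cdot}$ is the norm of $L^2(\R^d)$. Thus, for $a\geq a_*:=-\mathcal H_{d,\alpha}$, the quadratic form of
$$
\cl_{a,\alpha}:=|p|^\alpha+a|x|^{-\alpha}
$$
is non-negative on $C_c^\infty(\R^d)$. Its closure defines a self-adjoint operator, the generalized Hardy operator. The two terms scale in the same way, so neither is of lower order, and one may ask for which $s$ the operators $\cl_{a,\alpha}^{s/2}$ and $|p|^{\alpha s/2}$ generate equivalent norms.

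For $\alpha=2$ this was answered by Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ}. The case $\alpha<2$, which arises in the theory of relativistic atoms, is due to Frank, Merz and Siedentop \cite{FMS}; for extensions to $L^p$ see \cite{Me,BD} and for the half-space see \cite{FM}. All these works rest on pointwise heat kernel estimates. The proof in \cite{FMS} starts from the sharp bounds of \cite{BGJP,CKSV,JW}, derives from them bounds on Riesz kernels and on the difference of two heat kernels, and ends with several Schur tests. For $d=3$, $\alpha=1$ and $a>a_*$ there is also a recent approach by Xiong, Yao and Zhang \cite{XYZ}, who intertwine $\cl_{a,1}$ with $|p|$ by factorizing Mellin symbols, uniformly in the angular momentum.

The purpose of this note is to prove the theorem of \cite{FMS} by an elementary argument with quadratic forms. Apart from \eqref{eq:hardy} and standard facts about $H^{\alpha/2}(\R^d)$, we use only the spectral theorem and the classical formula for $|p|^\alpha$ applied to a power of $|x|$.

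\subsection*{Main result}

From now on $0<\alpha<2\wedge d$, where $\wedge$ denotes the minimum. The admissible exponents are described by the function
$$
\Psi(\sigma):=-2^\alpha\,\frac{\Gamma(\frac{\sigma+\alpha}2)\,\Gamma(\frac{d-\sigma}2)}{\Gamma(\frac{d-\sigma-\alpha}2)\,\Gamma(\frac\sigma2)}\,,
\qquad -\alpha<\sigma<d\,,
$$
with $1/\Gamma(0)=0$. Evidently $\Psi(0)=0$ and $\Psi(d-\alpha-\sigma)=\Psi(\sigma)$. On $(-\alpha,\frac{d-\alpha}2]$ this function decreases strictly from $+\infty$ to $a_*$; see \cite[Lemma 3.2]{FLS} and \cite{JW}. Hence each $a\geq a_*$ determines a unique number
\begin{equation}\label{eq:delta}
\delta\in\left(-\alpha,\tfrac{d-\alpha}2\right]\qquad\text{with}\qquad\Psi(\delta)=a\,.
\end{equation}

We shall prove \cite[Theorem 1.1]{FMS} in the following form.

\begin{theorem}[Equivalence of Sobolev norms]\label{main}
Suppose that $0<\alpha<2\wedge d$, $a\geq a_*$ and $0<s\leq2$, and let $\delta$ be as in \eqref{eq:delta}.
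\begin{enumerate}
\item For $s<\frac{d-2\delta}\alpha$ one has $\dom\cl_{a,\alpha}^{s/2}\subset\dom|p|^{\alpha s/2}$ and
\begin{equation}\label{eq:main1}
\norm{|p|^{\alpha s/2}f}\lesssim\norm{\cl_{a,\alpha}^{s/2}f}\qquad\text{for all}\ f\in\dom\cl_{a,\alpha}^{s/2}\,.
\end{equation}
\item For $s<\frac d\alpha$ one has $\dom|p|^{\alpha s/2}\subset\dom\cl_{a,\alpha}^{s/2}$ and
\begin{equation}\label{eq:main2}
\norm{\cl_{a,\alpha}^{s/2}f}\lesssim\norm{|p|^{\alpha s/2}f}\qquad\text{for all}\ f\in\dom|p|^{\alpha s/2}\,.
\end{equation}
\end{enumerate}
The implied constants depend only on $d$, $\alpha$, $a$ and $s$.
\end{theorem}

As usual, $X\lesssim Y$ stands for $X\leq CY$ with a constant $C$ that may depend on the fixed parameters but not on the functions being estimated.

\begin{remark}
In \cite[Theorem 1.1]{FMS} the inequalities are stated for $f\in C_c^\infty(\R^d)$. That statement is contained in Theorem \ref{main}, the right side of \eqref{eq:main1} being $+\infty$ if $f\notin\dom\cl_{a,\alpha}^{s/2}$. (By part (2) this can occur only when $a>0$ and $s\geq d/\alpha$.) In the appendix to the arXiv version of \cite{FMS} the inequalities are extended to the operator domains by means of Schauder and commutator estimates. Here no separate argument is needed.
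\end{remark}

\subsection*{Ingredients in the proof}

We abbreviate
$$
A:=|p|^\alpha\,,\qquad V:=|x|^{-\alpha}\,,\qquad L:=\cl_{a,\alpha}\,,\qquad \cD:=C_c^\infty(\R^d\setminus\{0\})\,,
$$
and write $q$ for the closed form of $L$. Forms and inner products are linear in the second argument. By \eqref{eq:hardy}, the space $H^{\alpha/2}=H^{\alpha/2}(\R^d)$ is continuously and densely embedded in the form domain $\dom L^{1/2}$, and
\begin{equation}\label{eq:form}
q(u,v)=\langle A^{1/2}u,A^{1/2}v\rangle+a\int_{\R^d}V\,\overline u\,v\dd x\qquad\text{for}\ u,v\in H^{\alpha/2}\,.
\end{equation}
If $a>a_*$, the two spaces coincide, again by \eqref{eq:hardy}. Since $\alpha<d$, the space $\cD$ is dense in $H^{\alpha/2}$, and so it is a form core for every $a\geq a_*$. Finally, we set
$$
\theta_L:=\frac{d-2\delta}{2\alpha}\geq\frac12\qquad\text{and}\qquad\theta_A:=\frac d{2\alpha}>\frac12\,.
$$
For $a=0$ we have $L=A$ and $\theta_L=\theta_A$, so every statement about $L$ applies to $A$ as well.

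The first of our two ingredients limits the size of functions in $\dom L$ near the origin. It is the source of the exponent $\delta$ in the theorem.

\begin{proposition}[Weighted resolvent bound]\label{weighted}
If $\theta\in(0,1]$ and $\theta<\theta_L$, then
\begin{equation}\label{eq:weighted}
\norm{(1+V)^\theta(1+L)^{-1}g}\lesssim\norm g\qquad\text{for all}\ g\in L^2(\R^d)\,.
\end{equation}
\end{proposition}

The second ingredient turns bounds on resolvents into bounds on powers. Consider the unitary dilations $(U_tf)(x)=t^{d/(2\alpha)}f(t^{1/\alpha}x)$, and call a non-negative self-adjoint operator $S$ in $L^2(\R^d)$ \emph{homogeneous} if $U_t^*SU_t=tS$ for all $t>0$. The operators $A$ and $V$ are homogeneous. So is $L$, because $U_t$ maps the form core $\cD$ onto itself.

\begin{proposition}[From resolvents to powers]\label{powers}
Let $S$ and $T$ be homogeneous and suppose that, for some $\theta\in(0,1]$,
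\begin{equation}\label{eq:resolvents}
\norm{(1+S)^{-1}g}\lesssim\norm{(1+T)^{-\theta}g}\qquad\text{for all}\ g\in L^2(\R^d)\,.
\end{equation}
If $0<s<2\theta$ or $s=2\theta=2$, then $\dom S^{s/2}\subset\dom T^{s/2}$ and
$$
\norm{T^{s/2}f}\lesssim\norm{S^{s/2}f}\qquad\text{for all}\ f\in\dom S^{s/2}\,.
$$
\end{proposition}

These propositions are proved in Sections \ref{sec:weighted} and \ref{sec:powers}. Accepting them for the moment, we obtain both parts of the theorem by the same argument.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} We claim that for $T\in\{A,L\}$ and $\eta\in[0,1]$ with $\eta<\theta_T$,
\begin{equation}\label{eq:genhardy}
\norm{V^\eta f}\lesssim\norm{T^\eta f}\qquad\text{for all}\ f\in\dom T^\eta\,.
\end{equation}
It suffices to consider $T=L$ and $\eta>0$. Take $\theta=1$ if $\theta_L>1$, and $\theta\in(\eta,\theta_L)$ otherwise. The dual form of \eqref{eq:weighted} is $\norm{(1+L)^{-1}g}\lesssim\norm{(1+V)^{-\theta}g}$. Hence Proposition~\ref{powers}, applied to the pair $(L,V)$ with exponent $2\eta$, gives \eqref{eq:genhardy}.

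\medskip

\emph{Step 2.} Next, we verify that
\begin{equation}\label{eq:difference}
\langle Lu,v\rangle-\langle u,Av\rangle=a\int_{\R^d}V\,\overline u\,v\dd x\qquad\text{for}\ u\in\dom L\,,\ v\in\dom A\,.
\end{equation}
Choose $\eta\in(0,\frac12)$ with $1-\eta<\theta_A$. By \eqref{eq:genhardy}, $V^{1-\eta}v\in L^2$, and $V^\eta$ is bounded from $\dom L^{1/2}$ to $L^2$. Therefore the identity
$$
q(u,v)=\langle u,Av\rangle+a\langle V^\eta u,V^{1-\eta}v\rangle\,,
$$
which holds for $u\in\cD$ by \eqref{eq:form}, extends by continuity to all $u\in\dom L^{1/2}$. For $u\in\dom L$ it is \eqref{eq:difference}.

\medskip

\emph{Step 3.} Let $(S,T)=(L,A)$ for part (1) and $(S,T)=(A,L)$ for part (2). In both cases the assumption is $s<2\theta_S$. If $\theta_S>1$, take $\theta=1$. Otherwise take $\theta\in(s/2,\theta_S)$ so close to $\theta_S$ that $1-\theta<\theta_T$, which is possible since $\theta_S+\theta_T>1$.

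Given $\phi,g\in L^2$, put $u=(1+S)^{-1}\phi$ and $v=(1+T)^{-1}g$. By \eqref{eq:difference} or its complex conjugate,
$$
\langle\phi,v\rangle-\langle\phi,(1+S)^{-1}g\rangle=\langle(1+S)u,v\rangle-\langle u,(1+T)v\rangle=\pm a\int_{\R^d}V\,\overline u\,v\dd x\,.
$$
Proposition \ref{weighted} for $S$ and inequality \eqref{eq:genhardy} for $T$ now yield
\begin{align*}
|\langle\phi,(1+S)^{-1}g\rangle|
&\leq\norm\phi\,\norm v+|a|\,\norm{V^\theta u}\,\norm{V^{1-\theta}v}\\
&\lesssim\norm\phi\,\norm{(1+T)^{1-\theta}v}=\norm\phi\,\norm{(1+T)^{-\theta}g}\,.
\end{align*}
Thus \eqref{eq:resolvents} holds, and the theorem follows from Proposition \ref{powers}.
\end{proof}

We close the introduction with the origins of the ideas. Proving a generalized Hardy inequality like \eqref{eq:genhardy} first is also the strategy of \cite{KMVZZ,FMS}. Our Step 3 takes the place of the reversed Hardy inequality of \cite{FMS}; we recover neither that inequality nor the pointwise kernel bounds proved there.

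Proposition \ref{weighted} rests on a version, with two positive functions instead of one, of the ground state representation of Frank, Lieb and Seiringer \cite[Proposition 4.1]{FLS}; see also \cite{FS}. Positivity of $|p|^\alpha$ with respect to power weights was studied by Eilertsen \cite{Ei}. The case $h=1$ of Lemma \ref{gsr} below is an integrated C\'ordoba--C\'ordoba inequality \cite{CC}, as used by De Nitti and Djitte \cite{DD} to prove Hardy--Rellich inequalities. For $\alpha=2$, testing against a regularized weight in order to determine an operator domain is a known device; see Okazawa \cite{Ok}. For $a=a_*$, Proposition \ref{weighted} could also be deduced from an inequality of Solovej, S\o rensen and Spitzer \cite{SSS}, as generalized by Frank \cite[Theorem 1.2]{Fr}. We prove it directly, with a trial function modeled on the three-term expansion that these authors use in momentum space. Finally, Proposition \ref{powers} is a Hilbert space instance of the description of interpolation spaces by resolvents \cite{Ko}, and its proof resembles the usual one for the operator monotonicity of roots.

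\section{Weighted resolvent bounds}\label{sec:weighted}

This section contains the proof of Proposition \ref{weighted}. We use the standard representations
\begin{align}
Af(x)&=c_{d,\alpha}\ \mathrm{p.v.}\!\int_{\R^d}\frac{f(x)-f(y)}{|x-y|^{d+\alpha}}\dd y\,, && f\in C_c^\infty(\R^d)\,,\label{eq:singular}\\
\norm{A^{1/2}f}^2&=\frac{c_{d,\alpha}}2\iint_{\R^d\times\R^d}\frac{|f(x)-f(y)|^2}{|x-y|^{d+\alpha}}\dd x\dd y\,, && f\in L^2(\R^d)\,,\label{eq:gagliardo}
\end{align}
where $c_{d,\alpha}>0$ and both sides of \eqref{eq:gagliardo} are infinite if $f\notin H^{\alpha/2}$.

Let $\cP$ be the real linear span of the functions $|x|^{-\sigma}$ with $-\alpha<\sigma<d$. Its elements are smooth away from the origin and integrable against $(1+|x|)^{-d-\alpha}$, so \eqref{eq:singular} defines $Ak(x)$ for $k\in\cP$ and $x\neq0$. Moreover,
\begin{equation}\label{eq:symmetry}
\int_{\R^d}k\,A\phi\dd x=\int_{\R^d}\phi\,Ak\dd x\qquad\text{for}\ k\in\cP\,,\ \phi\in\cD\,.
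\end{equation}
Indeed, with the kernel restricted to $|x-y|>\rho$ this is Fubini's theorem, and one lets $\rho\to0$ by dominated convergence. The classical formula mentioned in the introduction is
\begin{equation}\label{eq:power}
A|x|^{-\sigma}=-\Psi(\sigma)\,V\,|x|^{-\sigma}\qquad\text{for}\ x\neq0\,,\ -\alpha<\sigma<d\,;
\end{equation}
see, for instance, \cite[Table 1]{Kw}. (For $0<\sigma<d-\alpha$ it comes from the Fourier transform of $|x|^{-\sigma}$, and both sides are analytic in the strip $-\alpha<\re\sigma<d$.)

\begin{lemma}[Ground state inequality with a weight]\label{gsr}
Let $h,k\in\cP$ be strictly positive on $\R^d\setminus\{0\}$ and let $w=k/h$. Then
$$
\re q(wu,u)\geq\int_{\R^d}\left(aV+\frac{Ah}{2h}+\frac{Ak}{2k}\right)w\,|u|^2\dd x\qquad\text{for all}\ u\in\cD\,.
$$
\end{lemma}

\begin{proof}
The functions $v=u/h$ and $\phi=|u|^2/h$ belong to $\cD$. Inserting $u=hv$ and $\phi=h|v|^2$, one finds
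\begin{multline*}
2\re\overline{v(x)}\,\big(u(x)-u(y)\big)-|v(x)|^2\big(h(x)-h(y)\big)-\big(\phi(x)-\phi(y)\big)\\
=h(y)\,|v(x)-v(y)|^2\geq0\,.
\end{multline*}
By \eqref{eq:singular} this implies $2\re\overline v\,Au\geq|v|^2Ah+A\phi$ on $\R^d\setminus\{0\}$. We multiply by $k/2$, integrate and use \eqref{eq:symmetry} to obtain
$$
\re\langle wu,Au\rangle\geq\frac12\int_{\R^d}\big(k|v|^2Ah+\phi\,Ak\big)\dd x=\int_{\R^d}\left(\frac{Ah}{2h}+\frac{Ak}{2k}\right)w\,|u|^2\dd x\,.
$$
It remains to add $a\int Vw|u|^2\dd x$ to both sides.
\end{proof}

The proposition follows from two choices of $h$ and $k$.

\begin{proof}[Proof of Proposition \ref{weighted}]
Since $\norm{(1+L)^{-1}}\leq1$, we only have to show that $\norm{V^\theta(1+L)^{-1}g}\lesssim\norm g$. Note also that \eqref{eq:weighted} becomes stronger as $\theta$ increases.

\medskip

\emph{Case $a>a_*$.} Here $\theta_L>\frac12$, so we may assume $\theta\geq\frac12$. Let
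$$
\sigma:=\tfrac d2-\alpha\theta\in\left(\delta,\tfrac{d-\alpha}2\right],\qquad \beta:=d-\alpha-2\sigma=\alpha(2\theta-1)\in[0,\alpha]\,.
$$
Then $\kappa:=a-\Psi(\sigma)=\Psi(\delta)-\Psi(\sigma)$ is positive. For $\epsilon>0$ we choose
$$
k=|x|^{-(d-\alpha-\sigma)}\,,\qquad h=|x|^{-\sigma}+\epsilon k\,,\qquad\text{so that}\qquad w=\frac1{|x|^\beta+\epsilon}\,.
$$
By \eqref{eq:power} and the symmetry of $\Psi$ we have $Ah/h=Ak/k=-\Psi(\sigma)V$. Lemma \ref{gsr} therefore gives
\begin{equation}\label{eq:accretive}
\re q(wu,u)\geq\kappa\int_{\R^d}Vw\,|u|^2\dd x
\end{equation}
for $u\in\cD$.

To extend this inequality, we check that multiplication by $w$ is bounded on $H^{\alpha/2}$. From $0<w\leq1/\epsilon$ and $|\nabla w|\leq\beta/(\epsilon|x|)$ we get $|w(x)-w(y)|\leq C_\epsilon\big(1\wedge\frac{|x-y|}{|x|}\big)$, and hence
$$
\int_{\R^d}\frac{|w(x)-w(y)|^2}{|x-y|^{d+\alpha}}\dd y\leq C_\epsilon'\,V(x)\,.
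$$
Since $|(wu)(x)-(wu)(y)|\leq\epsilon^{-1}|u(x)-u(y)|+|w(x)-w(y)|\,|u(x)|$, the boundedness follows from \eqref{eq:gagliardo} and \eqref{eq:hardy}. By density, \eqref{eq:accretive} holds for all $u\in H^{\alpha/2}=\dom L^{1/2}$.

Now let $u=(1+L)^{-1}g$ and $I:=\int_{\R^d}(1+V)w|u|^2\dd x$, which is finite by \eqref{eq:hardy}. As $w\leq V^{2\theta-1}\leq1+V$, we have $\norm{wu}^2\leq I$. Consequently,
$$
(1\wedge\kappa)\,I\leq\re\big(q(wu,u)+\langle wu,u\rangle\big)=\re\langle wu,g\rangle\leq I^{1/2}\norm g\,.
$$
Thus $I\leq(1\wedge\kappa)^{-2}\norm g^2$ for every $\epsilon>0$. When $\epsilon\downarrow0$, the function $Vw$ increases to $V^{2\theta}$, and monotone convergence yields $\norm{V^\theta u}\leq(1\wedge\kappa)^{-1}\norm g$.

\medskip

\emph{Case $a=a_*$.} Here $\delta=\frac{d-\alpha}2$ and $\theta_L=\frac12$, so we may assume $\frac14<\theta<\frac12$. Let $\gamma:=\alpha(1-2\theta)\in(0,\frac\alpha2)$ and $r:=|x|^\gamma$, so that $rV=V^{2\theta}$. We choose
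$$
h=k=|x|^{-\delta}\,(1-r+r^2)\,.
$$
This function is strictly positive, and it lies in $\cP$ because $\delta-2\gamma>-\alpha$. By \eqref{eq:power},
$$
aV+\frac{Ah}h=V^{2\theta}\,\frac{c_1-c_2r}{1-r+r^2}\qquad\text{with}\qquad c_j:=\Psi(\delta-j\gamma)-\Psi(\delta)>0\,.
$$
The last quotient is bounded and tends to $c_1$ as $x\to0$, while $V$ is bounded outside any neighborhood of the origin. Hence $aV+Ah/h\geq\frac{c_1}2V^{2\theta}-C$ for some constant $C>0$, and Lemma \ref{gsr} with $w=1$ gives
$$
\frac{c_1}2\,\norm{V^\theta u}^2\leq q(u,u)+C\norm u^2\qquad\text{for all}\ u\in\cD\,.
$$
Since $\cD$ is a form core, Fatou's lemma extends this to all $u\in\dom L^{1/2}$. For $u=(1+L)^{-1}g$ we have $q(u,u)+\norm u^2=\langle u,g\rangle\leq\norm g^2$, and therefore $\norm{V^\theta u}\lesssim\norm g$.
\end{proof}

\section{Resolvents and powers}\label{sec:powers}

It remains to prove Proposition \ref{powers}. We do this by integrating \eqref{eq:resolvents} over all scales.

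\begin{proof}[Proof of Proposition \ref{powers}]
Let $g\in L^2(\R^d)$, and let $\mu$ and $\nu$ be its spectral measures on $[0,\infty)$ with respect to $S$ and $T$. Applying \eqref{eq:resolvents} to $U_tg$ and using homogeneity, we find
\begin{equation}\label{eq:scaled}
\int\frac{\mathrm d\mu(\lambda)}{(1+t\lambda)^2}\lesssim\int\frac{\mathrm d\nu(\lambda)}{(1+t\lambda)^{2\theta}}
\end{equation}
with a constant independent of $t>0$ and $g$. If $0<s<2\theta$, we integrate this against $t^{s-1}\dd t$ and use
$$
\int_0^\infty\frac{t^{s-1}\dd t}{(1+t\lambda)^b}=\frac{\Gamma(s)\,\Gamma(b-s)}{\Gamma(b)}\,\lambda^{-s}\qquad\text{for}\ b\in\{2,2\theta\}\,,
$$
where $0^{-s}:=\infty$. If $s=2\theta=2$, we multiply \eqref{eq:scaled} by $t^2$ and let $t\to\infty$, using monotone convergence. In both cases we arrive at
\begin{equation}\label{eq:negative}
\int\lambda^{-s}\dd\mu(\lambda)\lesssim\int\lambda^{-s}\dd\nu(\lambda)\,.
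\end{equation}

Now take $g=T^{s/2}\phi$ with $\phi\in\dom T^{s/2}$. The integral on the right side of \eqref{eq:negative} is then at most $\norm\phi^2$. By the spectral theorem, the resulting bound on the left side means that $g=S^{s/2}\psi$ for some $\psi\in\dom S^{s/2}$ with $\norm\psi\lesssim\norm\phi$. Hence, for every $f\in\dom S^{s/2}$,
$$
|\langle f,T^{s/2}\phi\rangle|=|\langle S^{s/2}f,\psi\rangle|\lesssim\norm{S^{s/2}f}\,\norm\phi\,.
$$
Since $\phi\in\dom T^{s/2}$ is arbitrary and $T^{s/2}$ is self-adjoint, it follows that $f\in\dom T^{s/2}$ and $\norm{T^{s/2}f}\lesssim\norm{S^{s/2}f}$.
\end{proof}

\end{document}
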